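\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\inc}{\mathrm{inc}}

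\begin{document}

\title[Field estimates for clusters of nearly touching conductors]{Optimal field estimates for Maxwell's equations in clusters of nearly touching conductors: cycles break the static blow-up rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering of electromagnetic plane waves by finitely many convex perfect conductors in $\bR^3$, with neighbours at distance $\ep$. In electrostatics the field is $O(1/(\ep|\log\ep|))$ for any number of conductors. We prove that for Maxwell's equations this bound holds uniformly in bounded frequencies if and only if the contact graph of the cluster is a tree. Every cycle produces an electric field of order at least $|\log\ep|/\ep$, at a frequency which tends to zero with $\ep$. This rate is optimal when the modes of an associated finite-dimensional eigenvalue problem have nonzero dipole moments. That is the case for all planar rings, in particular for three balls. If the eigenvalues are also simple, we find the exact leading constant. For every cluster the field is bounded by $\ep^{-1}$ times a power of $|\log\ep|$, but no single power works for all clusters of balls.
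\end{abstract}
\maketitle

\section{Introduction and main theorems}

In this paper we study how large an electromagnetic field can become in the gaps of a cluster of nearly touching conductors. Let $D_1,\dots,D_N$, $N\ge2$, be disjoint convex open sets with smooth boundaries of positive curvature, compactly contained in the unit ball of $\bR^3$. Two of the closures share at most one point, which we call a \emph{contact}. The \emph{contact graph} $\cG$ has the bodies as vertices and the contacts as edges, and we assume that it is connected.

We separate the bodies by setting $D_i^\ep=\Psi_i^\ep(D_i)$, where $\Psi_i^\ep(x)$ is smooth in $(\ep,x)$, $\Psi_i^0=\mathrm{id}$, and $\dist(D_i^\ep,D_j^\ep)=\ep$ whenever $D_i$ and $D_j$ are in contact. For instance, one may shrink each body by $\ep/2$. Put $\Omega^\ep=\bR^3\setminus\bigcup_i\overline{D_i^\ep}$ for $\ep\ge0$. For $\ep>0$ and a frequency $\omega>0$, the total field $U=(E,H)$ is the unique solution of
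\begin{equation}\label{maxwell}
\left\{
\begin{aligned}
&\curl E=\ii\omega H,\quad \curl H=-\ii\omega E\quad\mbox{in }\Omega^\ep,\\
&\nu\times E=0\quad\mbox{on }\partial\Omega^\ep,\\
&U-U^{\inc}\mbox{ satisfies the Silver--M\"uller radiation condition};
\end{aligned}
\right.
\end{equation}
see \cite[Chapter 6]{CK}. The incident field is a plane wave of unit amplitude,
\begin{equation}\label{plane}
U^{\inc}=(p,\,d\times p)\,\ee^{\ii\omega d\cdot x},\qquad d\in\bS^2,\quad p\in\mathbb C^3,\quad |p|=1,\quad p\cdot d=0.
\end{equation}
We fix any $\bar\omega>0$ and ask for the growth, as $\ep\to0$, of
\[
\cE(\ep):=\sup_{0<\omega\le\bar\omega}\ \sup_{d,p}\|E\|_{L^\infty(\Omega^\ep)},\qquad
\cH(\ep):=\sup_{0<\omega\le\bar\omega}\ \sup_{d,p}\|H\|_{L^\infty(\Omega^\ep)}.
\]

At $\omega=0$ the system splits into two scalar problems, which have been studied intensively since the work of Babu\v{s}ka et al.\ \cite{BASL}; see the surveys \cite{Kang,DY}. The electric field solves the perfect conductivity problem. Bao, Li and Yin \cite{BLY1} proved that its optimal rate in three dimensions is $1/(\ep|\log\ep|)$, and they extended the upper bound to any finite number of inclusions in \cite{BLY2}. Asymptotic formulas can be found in \cite{LLY}. The magnetic field solves the insulated conductivity problem. There the bound $\ep^{-1/2}$ of \cite{BLY2} was improved by Li and Yang \cite{LY}. Dong, Li and Yang \cite{DLY,DLY2} identified the optimal exponent, and Li and Zhao \cite{LZ} proved the endpoint estimate for general strictly convex inclusions.

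For waves, the results we know of concern two inclusions in the quasi-static regime. Scalar models are treated in \cite{DFL,DHLT,HLL}. Deng, Liu and Zhu \cite{DLZ} considered the Maxwell system for two balls of high permittivity, and found the static rate in the leading term of a low-frequency expansion. On the other hand, it is well known in physics that a conducting loop with a capacitive gap resonates like an $LC$ circuit \cite{PHRS}, and that rings of nanoparticles behave similarly \cite{ASE}. Rigorous results include the homogenization of split rings \cite{BS,LS} and the resonances of an annular aperture \cite{LLZ}. To our knowledge, the effect of such resonances on the blow-up rate between convex bodies has not been determined. We show that they change the rate as soon as $\cG$ has a cycle.

We write $x=(x',x_3)$ and $L=|\log\ep|$. Discs in $\bR^2$ are denoted by $B_r$, and balls in $\bR^3$ by $\bB_r$. Near a contact $e$ we use positively oriented Euclidean coordinates, depending smoothly on $\ep$, in which the two boundaries are
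\[
\Gamma_+=\{x_3=\ep+f(x')\},\qquad\Gamma_-=\{x_3=g(x')\},
\]
with $f$, $g$, $\nabla f$, $\nabla g$ vanishing at $0'$. This orients the edge $e$ from the lower to the upper body. We set
\[
\delta=\ep+f-g,\qquad t=\frac{x_3-g(x')}{\delta(x')},\qquad\rho=(\ep+|x'|^2)^{1/2},\qquad\cN_r=\{|x'|<r,\ 0<t<1\}.
\]
Let $A_e>0$ be the matrix $D^2(f-g)(0')$ at $\ep=0$, and put
\[
Q(x')=\tfrac12x'\cdot A_ex',\qquad a=\ep+Q,\qquad c_e=\frac{2\pi}{\sqrt{\det A_e}}.
\]
Then $\delta$ and $a$ are comparable to $\rho^2$, and
\begin{equation}\label{geom}
|\delta-a|+\rho|\nabla(\delta-a)|\le C\rho^3,\qquad\int_{B_r}\frac{dx'}{a}=c_eL+O(1)\quad\mbox{for fixed }r>0.
\end{equation}
We omit the index $e$ when only one contact is involved.

The blow-up rate is governed by an eigenvalue problem for the touching configuration. Let $\cK$ be the space of vector fields $K$, smooth on $\overline{\Omega^0}$ away from the contacts, such that
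\begin{gather*}
\curl K=0,\quad\dv K=0\quad\mbox{in }\Omega^0,\qquad\nu\cdot K=0\quad\mbox{on }\partial\Omega^0,\\
K\to0\mbox{ at infinity},\qquad K=O(1/|x'|)\mbox{ at each contact}.
\end{gather*}
Let $I_e(K)$ be the circulation of $K$ around the $x_3$-axis at $e$, that is, the current through this contact. We will see that $K\in L^2(\Omega^0)$, that $K$ is determined by its currents, and that $\dim\cK$ equals the number $b$ of independent cycles of $\cG$. We call $K\in\cK\setminus\{0\}$ an \emph{eigenmode} with eigenvalue $\mu$ if
\begin{equation}\label{eigen}
\sum_e\frac{I_e(K)\overline{I_e(K')}}{c_e}=\mu\int_{\Omega^0}K\cdot\overline{K'}\,dx\qquad\mbox{for all }K'\in\cK.
\end{equation}
Let $0<\mu_1\le\dots\le\mu_b$ be the eigenvalues, with real $L^2$-orthonormal eigenmodes $K_1,\dots,K_b$. For $|x|>1$, each $K\in\cK$ has an expansion in spherical harmonics $Y_l$ of degree $l$,
\[
K=\nabla\sum_{l\ge1}|x|^{-l-1}Y_l\Big(\frac{x}{|x|}\Big),\qquad Y_1(\xi)=-\frac{m(K)\cdot\xi}{4\pi}.
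\]
The vector $m(K)$ is the \emph{dipole moment} of $K$, and the least $l$ with $Y_l\ne0$ is its \emph{order}. If $b\ge1$, let $\ell$ be the largest order of an eigenmode. It is finite, because the fields in $\cK$ are analytic, $\Omega^0$ is connected and $\dim\cK<\infty$. Thus $\ell=1$ means that every eigenmode has a nonzero dipole moment.

We can now state the main results. Constants $c,C>0$ depend only on $\bar\omega$ and on the family of bodies, unless stated otherwise.

\begin{theorem}\label{Thm_main}
Let $0<\ep\ll1$.

(i) If $\cG$ is a tree, then $\displaystyle\cE(\ep)\le\frac{C}{\ep|\log\ep|}$ and $\displaystyle\cH(\ep)\le\frac{C}{\sqrt\ep\,|\log\ep|}$.

(ii) If $\cG$ contains a cycle, then
\[
c\,\frac{|\log\ep|}{\ep}\le\cE(\ep)\le C\,\frac{|\log\ep|^{(\ell+1)/2}}{\ep},\qquad
c\,\frac{|\log\ep|^{1/2}}{\sqrt\ep}\le\cH(\ep)\le C\,\frac{|\log\ep|^{\ell/2}}{\sqrt\ep}.
\]
In particular, the lower bounds are the optimal rates when $\ell=1$.
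\end{theorem}

\begin{remark}
The main point is (ii), which needs no symmetry or genericity. A cycle raises the electric field by a factor of at least $|\log\ep|^2$ above the static bound. The field even exceeds $1/\ep$, so a wave of unit amplitude creates an unbounded voltage across a gap. This happens at frequencies of order $|\log\ep|^{-1/2}$, and so cannot be avoided by taking $\bar\omega$ small. When $\ell\ge2$ we do not determine the exact power of the logarithm.
\end{remark}

\begin{theorem}\label{Thm_examples}
(i) Suppose that $\cG$ is a single cycle and that each $D_i$ is symmetric about one common plane, as for three mutually touching balls of any radii. Then $b=\ell=1$.

(ii) For every integer $k\ge2$ there is a cluster of balls with $\cE(\ep)\ge c\,|\log\ep|^{k/2}/\ep$ for $0<\ep\ll1$.
\end{theorem}

The proofs use a description of the field in a single gap which is uniform down to $\omega=0$. It involves the exponent of the insulated problem. Following \cite{DLY2,LZ}, let $\lambda_1$ be the first nonzero eigenvalue of
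\begin{equation}\label{circle}
-\partial_\theta(Q\,\partial_\theta Y)=\lambda\,QY\quad\mbox{on }\bS^1,
\end{equation}
and let $\alpha=\sqrt{1+\lambda_1}-1$. The test functions $\cos\theta$ and $\sin\theta$ give $\lambda_1\le1$, so $0<\alpha<1/2$. Let $h$ be the unique vector field on $\bR^2$ with
\begin{equation}\label{profile}
\curl h=\frac1{1+Q},\qquad\dv\big((1+Q)h\big)=0,\qquad|h(y)|\le C\,\frac{\log(2+|y|)}{1+|y|}
\end{equation}
(see Lemma \ref{lem_profile}), and put $h_\ep(x')=\ep^{-1/2}h(x'/\sqrt\ep)$. The \emph{voltage} of the gap is
\[
V=\int_0^\ep E_3(0',x_3)\,dx_3.
\]

\begin{theorem}\label{Thm_local}
There is $R_0>0$ with the following property. Let $0<\ep\ll1$ and $0\le\omega\le\bar\omega$. Let $E,H$ be smooth divergence-free fields on $\overline{\cN_{2R_0}}$ with $\curl E=\ii\omega H$, $\curl H=-\ii\omega E$, and with $\nu\times E=0$, $\nu\cdot H=0$ on $\Gamma_\pm$. If $|E|+|H|\le\Lambda$ in $\cN_{2R_0}\setminus\cN_{R_0}$, then
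\begin{equation}\label{localV}
(1+\omega L)|V|\le C\Lambda,
\end{equation}
and in $\cN_{R_0}$ we have
\begin{equation}\label{localEH}
|E-V\nabla t|\le C\Lambda,\qquad|H+\ii\omega V(h_\ep,0)|\le C\Lambda(\ep+|x'|^2)^{\frac{\alpha-1}2}.
\end{equation}
\end{theorem}

For $\omega=0$ the last inequality is the estimate of \cite{LZ} for smooth inclusions in three dimensions. Theorem \ref{Thm_local} reduces the problem to finding the voltages $V_e$. The next theorem locates the resonant frequencies and gives the voltages near them. We write $m_k=m(K_k)$, and $\beta_e=\|h\|_{L^\infty(\bR^2)}$ for the profile at $e$.

\begin{theorem}\label{Thm_exact}
Let $b\ge1$, and let $U$ solve \eqref{maxwell}--\eqref{plane} with $0<\omega\le\bar\omega$.

(i) Let $\eta>0$. If $|\omega^2L-\mu_k|\ge\eta$ for all $k$, and $\ep$ is small depending on $\eta$, then
\[
\|E\|_{L^\infty(\Omega^\ep)}\le\frac{C_\eta}{\ep(1+\omega L)},\qquad\|H\|_{L^\infty(\Omega^\ep)}\le\frac{C_\eta}{\sqrt\ep\,L}.
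\]

(ii) Suppose that $\mu_k$ is simple and $m_k\neq0$. There is a frequency $\omega_k=\omega_k(\ep)$ with $\omega_k^2L\to\mu_k$ such that, as $\ep\to0$ and $\omega^2L\to\mu_k$,
\begin{equation}\label{BW}
V_e=\frac{\ii}{\omega c_eL}\cdot\frac{\big((d\times p)\cdot m_k\big)I_e(K_k)+o(1)}{\omega_k^2/\omega^2-1-\ii\omega^3|m_k|^2/(6\pi)},
\end{equation}
uniformly in $d$ and $p$.

(iii) Suppose that all $\mu_k$ are simple and $\ell=1$, as in Theorem \ref{Thm_examples}(i). Then
\[
\lim_{\ep\to0}\frac{\ep\,\cE(\ep)}{|\log\ep|}=\max_{k,e}\frac{6\pi|I_e(K_k)|}{\mu_k^2\,c_e|m_k|},\qquad
\lim_{\ep\to0}\frac{\sqrt\ep\,\cH(\ep)}{|\log\ep|^{1/2}}=\max_{k,e}\frac{6\pi\beta_e|I_e(K_k)|}{\mu_k^{3/2}c_e|m_k|}.
\]
\end{theorem}

The mechanism is as follows. The gaps are capacitors of size $c_eL$, and a cycle is an inductor of size one, so it resonates at $\omega\sim L^{-1/2}$. The only loss is radiation, which allows a current of size $\omega^{-3}$, and hence a voltage of size $\omega^{-3}/(\omega L)\sim L$. To prove this one has to find a frequency window of relative width $L^{-3/2}$. We do so without higher-order expansions, by constructing exact standing waves at real frequencies through a min--max argument. The upper bounds come from compactness and the optical theorem.

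Section \ref{sec2} collects estimates for degenerate div--curl systems, and Section \ref{sec3} contains the proof of Theorem \ref{Thm_local}. In Section \ref{sec4} we classify the limits of solutions and construct the standing waves. The remaining theorems are proved in Section \ref{sec5}.

\section{Estimates on degenerate div--curl systems}\label{sec2}

For a planar vector field $X$ we write $\|X\|_r=(\int_{B_r}a|X|^2dx')^{1/2}$. The first lemma is an energy version of the decay estimates in \cite{DLY2,LZ}. As in those papers, we compare the weight $a$ with the homogeneous weight $Q$.

\begin{lemma}\label{lem_decay}
Let $0<\sqrt\ep\le r\le R$, and let $v\in H^1(B_R)$ satisfy $\dv(a\nabla v)=\dv(aF)$. Then
\[
\|\nabla v\|_r\le Cr^{1+\alpha}\Big(R^{-1-\alpha}\|\nabla v\|_R+\sum_\tau\tau^{-1-\alpha}\|F\|_\tau\Big),
\]
where the sum is over the radii $\tau=2^{-k}R\ge r$, $k\ge0$, and $C$ depends only on $Q$.
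\end{lemma}

\begin{proof}
Fix such a $\tau$. Expand $v|_{\partial B_\tau}=\sum_k\gamma_k\phi_k(\theta)$ in eigenfunctions of \eqref{circle}, orthonormal with weight $Q$, with eigenvalues $\lambda_k$. Put $\alpha_k=\sqrt{1+\lambda_k}-1$ and $w=\sum_k\gamma_k(|x'|/\tau)^{\alpha_k}\phi_k$. Then $\dv(Q\nabla w)=0$, and for $\sigma\le\tau$,
\[
\int_{B_\sigma}Q|\nabla w|^2=\sigma^2\sum_k\alpha_k|\gamma_k|^2\Big(\frac\sigma\tau\Big)^{2\alpha_k}\le\Big(\frac\sigma\tau\Big)^{2+2\alpha}\int_{B_\tau}Q|\nabla w|^2\le\Big(\frac\sigma\tau\Big)^{2+2\alpha}\|\nabla v\|_\tau^2.
\]
The last step uses that $w$ minimizes the energy with weight $Q$. Since $\alpha>0$, summing over dyadic annuli gives $w\in H^1(B_\tau)$ and $\|\nabla w\|_{L^2(B_\tau)}\le C\tau^{-1}\|\nabla v\|_\tau$.

The function $v-w\in H_0^1(B_\tau)$ satisfies $\dv(a\nabla(v-w))=\dv(aF-\ep\nabla w)$. Hence $\|\nabla(v-w)\|_\tau\le\|F\|_\tau+\sqrt\ep\,\|\nabla w\|_{L^2(B_\tau)}$, and
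\[
\|\nabla v\|_{\tau/2}\le2^{-1-\alpha}\Big(1+\frac{C\sqrt\ep}\tau\Big)\|\nabla v\|_\tau+\|F\|_\tau.
\]
The product of the factors $1+C\sqrt\ep/\tau$ over dyadic $\tau\ge\sqrt\ep$ is bounded, so the lemma follows by iteration.
\end{proof}

We will use the following interior estimate. Let $O$ be a bounded convex domain in $\bR^2$ or $\bR^3$, let $O'\Subset O$, and let $\mathbb A$ be a real, uniformly elliptic, Lipschitz matrix. If $\dv(\mathbb AX)=\dv F$ in $O$, then
\begin{equation}\label{interior}
\|X\|_{C^{1/2}(O')}\le C\big(\|X\|_{L^2(O)}+\|\curl X\|_{L^\infty(O)}+\|F\|_{C^{1/2}(O)}\big).
\end{equation}
Indeed, there is $X_1$ with $\curl X_1=\curl X$ and $\|X_1\|_{W^{1,6}}\le C\|\curl X\|_{L^6}$, see \cite{CM}. Then $X-X_1$ is a gradient, and the interior $C^{1,1/2}$ estimate \cite[Theorem 8.32]{GT} applies to its potential.

For a function $G$ on a disc centred at $0'$ we set
\[
P[G](x')=(-x_2,x_1)\int_0^1\tau\,G(\tau x')\,d\tau,\qquad\mbox{so that}\quad\curl P[G]=G.
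\]

\begin{lemma}\label{lem_profile}
Problem \eqref{profile} has exactly one solution.
\end{lemma}

\begin{proof}
Take $\ep=1$ and $P=P[1/a]$, so that $\|P\|_R\le CR\log(2+R)$ for $R\ge1$. Let $v_R\in H_0^1(B_R)$ solve $\dv(a\nabla v_R)=-\dv(aP)$. Then $\|\nabla v_R\|_R\le\|P\|_R$, and Lemma \ref{lem_decay} gives $\|\nabla v_R\|_r\le Cr\log(2+r)$ for $1\le r\le R$. A weak limit $h$ of $P+\nabla v_R$ as $R\to\infty$ solves the two equations. The pointwise bound follows from \eqref{interior}, rescaled to discs of radius $\rho/2$. The difference of two solutions is a gradient $\nabla v$ with $\dv(a\nabla v)=0$ and $\|\nabla v\|_R=o(R^{1+\alpha})$. It vanishes by Lemma \ref{lem_decay}.
\end{proof}

We next work in the cells $\cC_\kappa(z')=\{|x'-z'|<\kappa\rho(z'),\ 0<t<1\}$. The proof below uses the repeated reflection of \cite{BLY2}. As in \cite{DYZ}, the coordinates are chosen so that the reflected coefficients remain continuous.

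\begin{lemma}\label{lem_cell}
Let $\rho=\rho(z')$ be sufficiently small. Let $X$ be smooth and divergence-free on $\overline{\cC_{1/2}(z')}$, with either $\nu\times X=0$ on both $\Gamma_\pm$ or $\nu\cdot X=0$ on both $\Gamma_\pm$. Then
\[
\sup_{\cC_{1/8}(z')}|X|+\rho^{1/2}[X]_{C^{1/2}(\cC_{1/8}(z'))}\le C\Big(\fint_{\cC_{1/2}(z')}|X|^2\Big)^{1/2}+C\rho\sup_{\cC_{1/2}(z')}|\curl X|.
\]
In particular, the oscillation of $X$ on the vertical segment over $z'$ is at most $C\rho^{1/2}$ times the right-hand side.
\end{lemma}

\begin{proof}
For $|y'-z'|<\rho/3$ and $0\le\tau\le1$, define
\[
\Xi(y',\tau)=\Big(y'-\delta(y')\big[\tau(1-\tau)^2\nabla g(y')+\tau^2(\tau-1)\nabla f(y')\big],\ g(y')+\tau\delta(y')\Big).
\]
In the variables $((x'-z')/\rho,t)$ this map is $C^1$-close to the identity, and it equals the identity for $\tau=0,1$. So it is a diffeomorphism onto a subset of $\overline{\cC_{1/2}(z')}$, and the image of $\{|y'-z'|<\rho/4\}$ contains $\cC_{1/8}(z')$. Moreover, $\partial_\tau\Xi$ is normal to $\Gamma_-$ at $\tau=0$ and to $\Gamma_+$ at $\tau=1$.

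Put $\eta=\delta(z')/\rho$, which is comparable to $\rho$, and let $\Theta(\xi)=\rho^{-1}\Xi(z'+\rho\xi',\xi_3/\eta)$ on the slab $\{|\xi'|<1/3,\ 0\le\xi_3\le\eta\}$. Since $|\nabla f|+|\nabla g|\le C\rho$, differentiation gives
\[
D\Theta=\operatorname{diag}\big(1,1,\delta(y')/\delta(z')\big)+O(\rho),\qquad|D^2\Theta|\le C.
\]
The pulled-back field $\tilde X=(D\Theta)^TX(\rho\Theta)$ satisfies $|\curl\tilde X|\le C\rho\sup|\curl X|$ and
\[
\dv(\mathbb A\tilde X)=0,\qquad\mathbb A=\det D\Theta\,\big((D\Theta)^TD\Theta\big)^{-1}.
\]
The matrix $\mathbb A$ is uniformly elliptic and Lipschitz, and $\mathbb A_{13}=\mathbb A_{23}=0$ on both faces of the slab. On these faces, $\tilde X_3=0$ if $\nu\cdot X=0$, and $\tilde X_1=\tilde X_2=0$ if $\nu\times X=0$.

Let $S=\operatorname{diag}(1,1,-1)$. For $-\eta<\xi_3<0$ put $\mathbb A(\xi)=S\mathbb A(S\xi)S$ and $\tilde X(\xi)=\pm S\tilde X(S\xi)$, with the sign $+$ if $\nu\cdot X=0$ and $-$ otherwise. Then extend with period $2\eta$ in $\xi_3$. The extensions are continuous. Hence $\mathbb A$ is uniformly Lipschitz, and the equation and the bound on the curl hold in $\{|\xi'|<1/3,\ |\xi_3|<1\}$. We apply \eqref{interior} there and return to $X$. The last assertion holds because the segment has length at most $C\rho^2$.
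\end{proof}

\section{Proof of Theorem \ref{Thm_local}}\label{sec3}

We write $R$ for the small radius $R_0$ to be chosen, and assume $\sqrt\ep\le R$. In Steps 1 and 2 the constants do not depend on $R$.

\textbf{Step 1.} We reduce the system to the plane. Let $H'=(H_1,H_2)$, and define
\[
\bar V(x')=\int_g^{\ep+f}E_3\,dx_3,\qquad
\bar H(x')=\int_0^1\big(H'+H_3(\nabla g+\tau\nabla\delta)\big)(x',g+\tau\delta)\,d\tau.
\]
Thus $V=\bar V(0')$, and $\bar H$ is the mean of the pull-backs of $H$ to the level surfaces of $t$. Since $\nu\times E=0$, we have $\partial_j\bar V=\int(\partial_jE_3-\partial_3E_j)\,dx_3$ for $j=1,2$. Since $\nu\cdot H=0$ and $\dv H=0$, the field $\int H'dx_3$ is divergence-free. Finally, the curl of each pull-back is $\delta\,\curl H\cdot\nabla t$. Therefore
\begin{equation}\label{reduced}
|\nabla\bar V|\le\omega\int_g^{\ep+f}|H|\,dx_3,\qquad\dv(a\bar H)=\dv(aF),\qquad\curl\bar H=-\ii\omega\Big(\frac Va+G\Big),
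\end{equation}
where
\[
F=\int_0^1\Big(\Big(1-\frac\delta a\Big)H'+H_3(\nabla g+\tau\nabla\delta)\Big)d\tau,\qquad G=\int_g^{\ep+f}E\cdot\nabla t\,dx_3-\frac Va.
\]

Let $w$ be harmonic in $\cN_{4R}$ and equal to $t$ on its boundary. We have $|\Delta t|\le C/\delta$, and $\Delta(\delta t(1-t))=-2/\delta+O(1)\le-1/\delta$ for small $R$. The maximum principle gives $|w-t|\le C\delta$. The gradient estimate at scale $\delta$ then gives
\begin{equation}\label{w}
|\nabla(w-t)|\le C\quad\mbox{in }\cN_{2R}.
\end{equation}
The field $\tilde E=E-V\nabla w$ is divergence-free and normal on $\Gamma_\pm$. It satisfies $\curl\tilde E=\ii\omega H$ and $\int\tilde E_3\,dx_3=\bar V-V$.

\textbf{Step 2.} Set
\[
M=\sup_{\cN_{2R}}\Big(\frac\rho R|H|+|\tilde E|\Big)<\infty,\qquad\Lambda'=\Lambda+R^{1/2}M.
\]
We claim that $M\le C\Lambda'$. By \eqref{geom}, \eqref{reduced} and \eqref{w}, in $B_{2R}$ we have
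\begin{equation}\label{errors}
|\bar V-V|\le C\omega RM\rho^2,\qquad|F|\le CRM,\qquad|G|\le C\Big(\frac{|V|}\rho+M\Big).
\end{equation}
Here we used $\int|\nabla t|^2dx_3=1/a+O(1/\rho)$. On $\partial B_R$ we have $|\bar V|\le CR^2\Lambda$, and so $|V|\le CR^2\Lambda'$. Integrating the last equation of \eqref{reduced} over $B_R$ and using $|\bar H|\le C\Lambda$ on $\partial B_R$, we obtain
\begin{equation}\label{ampere}
\omega|V|\log(1+R^2/\ep)\le CR\Lambda'.
\end{equation}
Together with \eqref{profile} and $|E|\le C|V|\rho^{-2}+M$, this gives
\begin{equation}\label{lower_order}
\omega|V||h_\ep|+\omega\rho|E|\le C\Lambda'R/\rho\quad\mbox{in }\cN_{2R}.
\end{equation}

Since $\curl h_\ep=1/a$, there is a function $v$ on $B_{2R}$ with
\[
\nabla v=\bar H+\ii\omega Vh_\ep+\ii\omega P[G],\qquad\dv(a\nabla v)=\dv\big(a(F+\ii\omega P[G])\big).
\]
By \eqref{errors}, $|F|+|P[G]|\le C\Lambda'$. Also $|\nabla v|\le C\Lambda'$ in $B_{2R}\setminus B_R$. Caccioppoli's inequality therefore gives $\|\nabla v\|_{2R}\le CR^2\Lambda'$. By Lemma \ref{lem_decay}, $\|\nabla v\|_r\le Cr^{1+\alpha}R^{1-\alpha}\Lambda'$ for $\sqrt\ep\le r\le2R$. Hence, for $|z'|\le R$ and $\rho=\rho(z')$,
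\begin{equation}\label{mean}
\Big(\fint_{B_{\rho/2}(z')}|\bar H+\ii\omega Vh_\ep|^2\Big)^{1/2}\le C\Lambda'(R/\rho)^{1-\alpha}.
\end{equation}

The cells $\cC_{1/2}(z')$ with $|z'|\le R$ lie in $\cN_{2R}$. Since $H$ is tangent to $\Gamma_-$, the oscillation bound of Lemma \ref{lem_cell} and \eqref{lower_order} give
\begin{equation}\label{HHbar}
|H-(\bar H,0)|\le C\rho^{1/2}(M+\Lambda')R/\rho\le C\Lambda'R/\rho\quad\mbox{in }\cN_R.
\end{equation}
By \eqref{lower_order}--\eqref{HHbar} and the bound $|H|\le\Lambda$ outside $\cN_R$, the quadratic mean of $H$ on each cell is at most $C\Lambda'R/\rho$. A second application of Lemma \ref{lem_cell} gives $|H|\le C\Lambda'R/\rho$ in $\cN_R$.

By the same lemma, the oscillation of $\tilde E$ on each vertical segment in $\cN_R$ is at most $C\rho^{1/2}M$. The horizontal part of $\tilde E$ is $O(\rho M)$ on $\Gamma_-$, and the mean of $\tilde E_3$ on the segment is $O(RM)$ by \eqref{errors}. Thus $|\tilde E|\le CR^{1/2}M$ in $\cN_R$. Outside $\cN_R$ we have $|\tilde E|\le\Lambda+C|V|R^{-2}\le C\Lambda'$. This proves the claim.

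\textbf{Step 3.} We now fix $R=R_0$ so small that the claim implies $M\le C\Lambda$. Then \eqref{localV} follows from $|V|\le C\Lambda'$ and \eqref{ampere}, and the estimate for $E$ follows from \eqref{w}. We also record that
\begin{equation}\label{crude}
|H|\le C\Lambda/\rho,\qquad|G|\le C\Lambda/\rho,\qquad|\bar V-V|\le C\omega\Lambda\rho^2.
\end{equation}
By Lemma \ref{lem_cell} and \eqref{geom}, we have $|F|+\rho^{1/2}[F]_{C^{1/2}}\le C\Lambda$ on $B_{\rho/8}(z')$. The field $X=\bar H+\ii\omega Vh_\ep$ satisfies $\dv(aX)=\dv(aF)$ and $\curl X=-\ii\omega G$. We rescale \eqref{interior} to this disc and use \eqref{mean} to obtain $|X|\le C\Lambda\rho^{\alpha-1}$. By \eqref{HHbar}, $|H-(\bar H,0)|\le C\Lambda\rho^{-1/2}$. Since $\alpha<1/2$, the estimate for $H$ follows. \qed

\section{Limits of solutions and standing waves}\label{sec4}

We take the same $R_0$ at all contacts, small enough that the necks $\cN^e_{4R_0}$ are disjoint subsets of $\Omega^\ep$. From now on, $\alpha$ is the least of the exponents of the contacts. In this section the incident field may be any superposition of plane waves of frequency $\omega$ with integrable amplitude. For a total field $U$ we put
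\[
\Lambda=\Lambda(U)=\sup\Big\{|E(x)|+|H(x)|:\ x\in(\bB_3\cap\Omega^\ep)\setminus\bigcup_e\cN^e_{R_0}\Big\}.
\]
The components of $U-U^{\inc}$ are radiating solutions of the Helmholtz equation. Green's representation formula on $\partial\bB_2$ therefore gives
\begin{equation}\label{outside}
|U-U^{\inc}|\le C(\Lambda+\|U^{\inc}\|_\infty)/|x|\quad\mbox{for }|x|\ge3.
\end{equation}
Since $\sup|\nabla t|=1/\ep+O(1)$, Theorem \ref{Thm_local} yields
\begin{equation}\label{supnorms}
\begin{aligned}
\|E\|_{L^\infty(\Omega^\ep)}&=\ep^{-1}\max_e|V_e|+O(\Lambda+\|U^{\inc}\|_\infty),\\
\|H\|_{L^\infty(\Omega^\ep)}&=\omega\ep^{-1/2}\max_e\beta_e|V_e|+O(\ep^{\frac{\alpha-1}2}\Lambda+\|U^{\inc}\|_\infty).
\end{aligned}
\end{equation}

For a vector $I=(I_e)$, let $(\partial I)_i$ be the sum of $I_e$ over the edges ending at $D_i$, minus the sum over the edges starting there. The kernel of $\partial$ is the cycle space of $\cG$, and it has dimension $b$. The flux of $E$ through each $\partial D_i^\ep$ is zero, because $E$ is a curl. By \eqref{geom} and Theorem \ref{Thm_local}, the upward flux through either face of $\cN^e_{R_0}$ is $c_eLV_e+O(\Lambda)$. This gives an approximate Kirchhoff law,
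\begin{equation}\label{kirchhoff}
\big|\partial\big((c_eV_e)_e\big)\big|\le C\Lambda/L.
\end{equation}

\begin{lemma}\label{lem_K}
A curl-free field in $\Omega^0$ with zero circulation around every contact is a gradient. The map $K\mapsto(I_e(K))$ is an injection of $\cK$ into $\ker\partial$.
\end{lemma}

\begin{proof}
For $\ep=0$ each neck retracts onto a circle, so the field has a potential $\varphi_e$ there. We subtract $\sum_e\nabla(\chi_e\varphi_e)$, where the cutoff $\chi_e$ equals one near $e$, and obtain a curl-free field vanishing near the contacts. Cut a small cap off each body at each of its contacts, and extend the field by zero into the caps. It is now defined on the complement of disjoint compact convex sets. This set is simply connected, which proves the first assertion.

For $K\in\cK$, Stokes' theorem on $\partial D_i$, with small discs around the contacts removed, gives $\partial I(K)=0$. If $I(K)=0$, then $K=\nabla v$ with $v=O(|\log|x'||)$ at the contacts and $v=O(1/|x|)$ at infinity. The lateral boundary of $\cN_r$ has area $O(r^3)$, so Green's formula gives $\int|\nabla v|^2=0$.
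\end{proof}

We extend all fields by zero into the bodies. Let $K\in\cK$. Its flux through the lateral boundary of $\cN_r$ is $O(r^2)$. Hence $\dv K=0$ in $\bR^3$, and the expansion of $K$ at infinity has no term with $l=0$. In particular $K\in L^2(\bR^3)$.

Let $\Phi_\omega(x)=\ee^{\ii\omega|x|}/(4\pi|x|)$. For scalar or vector distributions $J,J'\in H^{-1}(\bR^3)$ supported in $\overline{\bB_1}$, define
\[
s_\omega(J,J')=\langle(\operatorname{Re}\Phi_\omega)*J,\overline{J'}\rangle,\qquad\|J\|^2=s_0(J,J),\qquad\hat J(\xi)=\langle J,\ee^{-\ii\xi\cdot y}\rangle.
\]
The norm $\|\cdot\|$ is equivalent to that of $H^{-1}(\bR^3)$, with absolute constants. By Plancherel's theorem,
\begin{equation}\label{plancherel}
s_0(\curl K,\curl K')=\int_{\Omega^0}K\cdot\overline{K'}\qquad\mbox{for }K,K'\in\cK,
\end{equation}
where the curls are taken in $\bR^3$. Since $\hat J(0)=-\langle\dv J,y\rangle$, we also have
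\begin{equation}\label{Jhat}
|\hat J(\xi)|\le C\big(\|\dv J\|+|\xi|\,\|J\|\big)\qquad\mbox{for }|\xi|\le1.
\end{equation}

The \emph{surface current} of a total field is the distribution $J=\curl H+\ii\omega E$ on $\bR^3$. It is a smooth tangential density on $\partial\Omega^\ep$, and $\dv J=\ii\omega\dv E$. By Theorem \ref{Thm_local} and \eqref{crude}, $\|H\|_{L^2(\bB_2)}\le C\Lambda$ and $\|E\|_{L^2(\bB_2)}\le C(\Lambda+\sqrt L\max_e|V_e|)$. Using \eqref{localV}, we get
\begin{equation}\label{Jbounds}
\|J\|\le C\Lambda,\qquad\|\dv J\|\le C(\omega+L^{-1/2})\Lambda.
\end{equation}

The next proposition says that a total field can be much larger than its incident field only if it is close to an eigenmode.

\begin{proposition}\label{prop_compact}
Consider a sequence of total fields with $\ep\to0$, $0<\omega\le\bar\omega$, $\Lambda(U)=1$ and $\|U^{\inc}\|_\infty\to0$. Then there is an eigenmode $K$, with eigenvalue $\mu>0$, such that along a subsequence
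\begin{gather}
\omega^2L\to\mu,\qquad-\ii\omega c_eLV_e\to I_e(K),\label{limit1}\\
\|J-\curl K\|\to0,\qquad\hat J(\xi)=\ii\xi\times m(K)+o(\omega)\quad\mbox{uniformly for }|\xi|\le2\omega.\label{limit2}
\end{gather}
\end{proposition}

\begin{proof}
By Theorem \ref{Thm_local} and \eqref{outside}, the fields are uniformly bounded away from the contacts. By elliptic regularity we may assume that they converge there to some $(E^*,H^*)$, locally in $C^\infty$ up to the smoothly varying boundary. We may also assume that $\omega\to\omega^*$ and $V_e\to V_e^*$. The limit is not zero, since $\Lambda=1$. Near each contact,
\[
|E^*-V_e^*\nabla t|\le C,\qquad|H^*|\le C/|x'|.
\]

\textbf{Step 1.} We show that $\omega^*=0$. If not, then $V_e^*=0$ by \eqref{localV}. Green's formula on $\partial\bB_2$ passes to the limit, so $(E^*,H^*)$ is a radiating solution of Maxwell's equations in $\Omega^0$. The flux of $E^*\times\overline{H^*}$ through the lateral boundary of $\cN_r$ is $O(r^2)$. Hence the real part of its flux through $\partial\bB_2$ is zero. By Rellich's lemma \cite[Chapter 6]{CK} and analyticity, the limit vanishes, which is a contradiction.

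So $E^*$ and $H^*$ are curl-free and divergence-free, and they decay at infinity by \eqref{outside}. In particular, $K:=H^*\in\cK$.

\textbf{Step 2.} We show that $E^*=0$. A loop around a contact can be taken on $\Gamma_-$, where $E^*$ is normal. By Lemma \ref{lem_K}, $E^*=\nabla u$, and $u$ equals a constant $u_i$ on $\partial D_i$. By \eqref{crude}, $V_e^*$ is the value of $u$ on the upper body minus its value on the lower body. By \eqref{kirchhoff}, $(c_eV_e^*)\in\ker\partial$. Summation by parts on $\cG$ gives $\sum_ec_e|V_e^*|^2=0$.

Thus $E^*$ is bounded, and we may take all $u_i=0$. The flux of $E^*$ through large spheres is zero, as it is for $E$. Green's formula now gives $E^*=0$, and so $K\ne0$. Integrating the last equation of \eqref{reduced} over $B_{R_0}$, we find that the circulation of $\bar H$ along $\partial B_{R_0}$ is $-\ii\omega c_eLV_e+O(\omega)$. This proves the second limit in \eqref{limit1}.

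\textbf{Step 3.} We derive \eqref{eigen}. Fix $K'\in\cK$, a small $r$ and a large $R$. Let $O^\ep=(\bB_R\cap\Omega^\ep)\setminus\bigcup_e\overline{\cN^e_r}$. In this step only, we extend $K'|_{O^0}$ to a smooth curl-free field in a neighbourhood of $\overline{O^0}$. To do so, subtract a curl-free field on the neighbourhood which has the same periods, and extend the resulting potential. For small $\ep$,
\[
\ii\omega\int_{O^\ep}H\cdot K'=\int_{\partial O^\ep}(E\times K')\cdot n,
\]
where $n$ is the outer normal. The conductors contribute nothing to the right-hand side.

On the lateral boundary $\Sigma$ of $\cN_r^e$ we can write $K'=I_e(K')\nabla\theta/(2\pi)+\nabla\varphi$, where $\theta$ is the polar angle and $|\varphi|\le C$. The first term contributes $I_e(K')$ times the mean of $\bar V$ over $\partial B_r$. By \eqref{crude} this is $I_e(K')V_e+O(\omega r^2)$. In the second term we integrate by parts on $\Sigma$. There are no boundary terms, since $\nu\times E=0$ on $\Gamma_\pm$, and we obtain the bound $\omega\int_\Sigma|\varphi||H|\le C\omega r^2$. On $\partial\bB_R$ the field $K'$ has a potential of size $O(R^{-2})$. In the same way, the sphere contributes at most $C\omega\sup_{\partial\bB_R}|H|\le C\omega/R$.

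We divide by $\ii\omega$, let $\ep\to0$, and then let $r\to0$ and $R\to\infty$. The result is
\[
\frac1{\omega^2L}\sum_e\frac{(-\ii\omega c_eLV_e)\,I_e(K')}{c_e}\longrightarrow\int_{\Omega^0}K\cdot K'.
\]
For $K'=\overline K$, the sum has a positive limit by Lemma \ref{lem_K}, and the integral is positive. Hence $\omega^2L\to\mu\in(0,\infty)$, and \eqref{eigen} follows.

\textbf{Step 4.} By \eqref{crude}, $\int_{\cN_r}|H|^2\le Cr^2$, and so $H\to K$ in $L^2(\bB_2)$. Since $V_e=O(L^{-1/2})$, the fields $E$ are bounded in $L^2(\bB_2)$. They tend to zero almost everywhere, and hence in $L^1(\bB_2)$. It follows that $\|J-\curl K\|\to0$. If $\zeta\in C_c^\infty(\bB_2)$ equals one near $\overline{\bB_1}$, then also
\[
\hat J_j(0)=-\langle\dv J,y_j\rangle=\ii\omega\int E\cdot\nabla(\zeta y_j)\,dy=o(\omega).
\]
The distribution $\curl K$ is divergence-free and compactly supported, so its matrix of first moments is antisymmetric. That is, $\langle\curl K,\xi\cdot y\rangle=m\times\xi$ for some vector $m$. Expanding $K=\curl(\Phi_0*\curl K)$ at infinity shows that $m=m(K)$. Taylor's formula for $\ee^{-\ii\xi\cdot y}$ now gives \eqref{limit2}.
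\end{proof}

We turn to the existence of such fields. Let $\cX$ be the space $H^{-1/2}(\dv,\partial\Omega^\ep)$ of tangential densities, regarded as distributions on $\bR^3$. Define
\[
q_\omega(J,J')=s_\omega(\dv J,\dv J')-\omega^2s_\omega(J,J'),\qquad(TJ)(d)=d\times\hat J(\omega d),\quad d\in\bS^2.
\]
The electric field radiated by $J$ is $\ii\omega\,\Phi_\omega*J+\ii\omega^{-1}\nabla\Phi_\omega*\dv J$, and
\[
\operatorname{Im}\Phi_\omega(x)=\frac\omega{16\pi^2}\int_{\bS^2}\ee^{\ii\omega d\cdot x}\,d\sigma(d).
\]
Testing the boundary condition, we see that the surface current of a total field satisfies the electric field integral equation
\begin{equation}\label{EFIE}
q_\omega(J,J')-\frac{\ii\omega^3}{16\pi^2}(TJ,TJ')_{L^2(\bS^2)}=-\ii\omega\langle E^{\inc},\overline{J'}\rangle\qquad\mbox{for all }J'\in\cX.
\end{equation}
Conversely, if $\omega$ is not an interior Maxwell eigenfrequency of any $D_i^\ep$, the surface current is the only solution of \eqref{EFIE} in $\cX$; see \cite{BH}. This applies to all $\omega>0$ below a threshold independent of $\ep$, because the bodies are convex and vary smoothly.

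We call $J\in\cX$ a \emph{standing wave} of frequency $\omega$ if $\|J\|=1$ and $q_\omega(J,\cdot)=0$. In antenna theory these are the resonant characteristic modes \cite{HM}. By \eqref{EFIE}, a standing wave of small frequency is the surface current of the total field with
\begin{equation}\label{herglotz}
E^{\inc}(x)=\frac{\omega^2}{16\pi^2}\int_{\bS^2}\big((TJ)(d)\times d\big)\,\ee^{\ii\omega d\cdot x}\,d\sigma(d).
\end{equation}

For $0\le\omega,\omega'\le1$, the derivatives of $\operatorname{Re}(\Phi_\omega-\Phi_{\omega'})$ up to order two are bounded by $C|\omega^2-\omega'^2|/|x|$ on $\bB_4$. Hence
\begin{equation}\label{sdiff}
|(s_\omega-s_{\omega'})(J,J')|\le C|\omega^2-\omega'^2|\,\|J\|\|J'\|.
\end{equation}
It follows that
\begin{equation}\label{qdiff}
\begin{aligned}
(q_\omega-q_{\omega'})(J,J')=(\omega'^2-\omega^2)\Big[s_0(J,J')&+O\big(\|\dv J\|\|\dv J'\|\big)\\
&+O\big((\omega^2+\omega'^2)\|J\|\|J'\|\big)\Big].
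\end{aligned}
\end{equation}

\begin{lemma}\label{lem_standing}
Consider a sequence of standing waves with $\ep\to0$ and $0<\omega\le CL^{-1/2}$. Then $\|\dv J\|+\|TJ\|_\infty\le C\omega$. Along a subsequence, the corresponding total fields have bounded $\Lambda$, and \eqref{limit1}--\eqref{limit2} hold with an eigenmode $K$ of $L^2$ norm one.
\end{lemma}

\begin{proof}
The first bound follows from $q_\omega(J,J)=0$, \eqref{sdiff} and \eqref{Jhat}. So $\|U^{\inc}\|_\infty\le C\omega^3$ by \eqref{herglotz}, while $\Lambda\ge c$ by \eqref{Jbounds}. Hence Proposition \ref{prop_compact} applies to $U/\Lambda$. By \eqref{limit2} and \eqref{plancherel}, $1/\Lambda=\|J/\Lambda\|$ tends to the $L^2$ norm of the limiting eigenmode, which is positive. The lemma follows after normalization.
\end{proof}

\begin{proposition}\label{prop_standing}
We have $\dim\cK=b$. For small $\ep$ there are real standing waves $J_1,\dots,J_b$ whose frequencies satisfy $\omega_k^2L\to\mu_k$.
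\end{proposition}

\begin{proof}
By Lemma \ref{lem_K} we may assume that $b\ge1$.

\textbf{Step 1.} By \eqref{sdiff}, $s_\omega$ is a scalar product uniformly equivalent to $s_0$ for $0\le\omega\le\omega_\flat$, where $\omega_\flat>0$ is an absolute constant. Let $\cX_0=\{J\in\cX:\dv J=0\}$. On $\cX/\cX_0$ consider the two positive definite forms
\[
s_\omega(\dv J,\dv J),\qquad n_\omega(J)=\min_{J_0\in\cX_0}s_\omega(J+J_0,J+J_0).
\]
Each class contains the surface gradient of a function in $H^{3/2}(\partial\Omega^\ep)$, found by solving the Laplace--Beltrami equation with right-hand side $\dv J$. So for fixed $\ep$ the second form is compact with respect to the first. Let $0<\kappa_1(\omega)\le\kappa_2(\omega)\le\cdots$ be the min--max values of the first form divided by the second. For an eigenvector, the representative which attains the minimum in $n_\omega$ satisfies
\[
s_\omega(\dv J,\dv J')=\kappa_k(\omega)\,s_\omega(J,J')\qquad\mbox{for all }J'\in\cX.
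\]
By \eqref{sdiff} and the min--max principle,
\begin{equation}\label{kappa}
|\kappa_k(\omega)-\kappa_k(\omega')|\le C\kappa_k(0)\,|\omega^2-\omega'^2|.
\end{equation}

\textbf{Step 2.} We show that $\kappa_b(0)\le C/L$. Fix a radial $\chi\in C_c^\infty(B_{R_0})$ with $0\le\chi\le1$ and $\chi=1$ near $0'$. For $I\in\ker\partial$, let $Z$ be the vector field which vanishes outside the necks and is given in $\cN^e_{R_0}$ by
\[
Z=I_e\,\big(0',\psi_e(x')\big),\qquad\psi_e=\frac\chi\delta\Big(\int\frac\chi\delta\,dx'\Big)^{-1}.
\]
Then $\|Z\|_{L^2}^2\le C|I|^2/L$. The distribution $\dv Z$ is a smooth density on $\partial\Omega^\ep$, with mass $I_e$ on the lower face of the neck $e$ and $-I_e$ on the upper face. Its total mass on each $\partial D_i^\ep$ is zero, because $\partial I=0$. So there is a unique surface gradient $J_I\in\cX$ with $\dv J_I=-\dv Z$, and
\[
\|\dv J_I\|^2\le\|Z\|_{L^2}^2\le C|I|^2/L.
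\]

Let $\chi_1\in C_c^\infty(B_{2R_0})$ equal one on $B_{R_0}$. Over the support of $\nabla\chi_1$, the two faces are a fixed distance apart. Hence there is a test field $W_e$, bounded in $H^1(\bR^3)$ uniformly in $\ep$, which equals $(\nabla\chi_1(x'),0)$ on the upper face of $\cN^e_{2R_0}$ and vanishes on the rest of $\partial\Omega^\ep$. Integration by parts on that face gives $\langle J_I+J_0,W_e\rangle=-I_e$ for every $J_0\in\cX_0$. Therefore $n_0(J_I)\ge c|I|^2$. Since $\dim\ker\partial=b$, the claim follows.

\textbf{Step 3.} For $k\le b$ and small $\ep$, \eqref{kappa} shows that $\omega^2\mapsto\kappa_k(\omega)$ is a contraction of $[0,\omega_\flat^2]$. The fixed points satisfy $0<\omega_1^2\le\dots\le\omega_b^2\le C/L$. They give standing waves $J_k$, which may be taken real. We choose those with equal frequencies to be $s_0$-orthogonal. If $\omega_k\ne\omega_l$, then both $q_{\omega_k}(J_k,J_l)$ and $q_{\omega_l}(J_k,J_l)$ vanish, and \eqref{qdiff} gives $s_0(J_k,J_l)=O(1/L)$.

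By Lemma \ref{lem_standing} and \eqref{plancherel}, every sequence $\ep\to0$ has a subsequence along which these waves produce $b$ orthonormal eigenmodes, with eigenvalues $\lim\omega_k^2L$. Since $\dim\cK\le b$ by Lemma \ref{lem_K}, these eigenmodes form a basis of $\cK$. This proves both assertions.
\end{proof}

\section{Proofs of Theorems \ref{Thm_main}, \ref{Thm_examples} and \ref{Thm_exact}}\label{sec5}

To prove a bound for all small $\ep$, it suffices to show that every sequence with $\ep\to0$ has a subsequence on which the bound holds with some constant. We use this without further comment. For the plane wave \eqref{plane}, the right-hand side of \eqref{EFIE} is $-\ii\omega\,p\cdot\overline{\hat{J'}(\omega d)}$.

\begin{proof}[Proof of Theorem \ref{Thm_main}]
\textbf{Step 1.} Let $\cG$ be a tree. Then $\partial$ is injective and there are no eigenmodes. If $\Lambda\to\infty$ along a sequence of plane waves, Proposition \ref{prop_compact} applied to $U/\Lambda$ would produce one. So $\Lambda\le C$, and \eqref{kirchhoff} gives $|V_e|\le C/L$. Now (i) follows from \eqref{supnorms}.

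\textbf{Step 2.} We prove the lower bounds in (ii). Let $J$ be a standing wave of frequency $\omega\le CL^{-1/2}$, which exists by Proposition \ref{prop_standing}. By Lemmas \ref{lem_standing} and \ref{lem_K}, its total field satisfies $\Lambda\le C$ and $\omega L\max_e|V_e|\ge c$. Hence, by \eqref{supnorms},
\[
\|E\|_{L^\infty(\Omega^\ep)}\ge\frac c{\ep\sqrt L},\qquad\|H\|_{L^\infty(\Omega^\ep)}\ge\frac c{\sqrt\ep\,L}.
\]
The incident field \eqref{herglotz} is a superposition of plane waves with total amplitude at most $C\omega^2\|TJ\|_\infty\le C\|TJ\|_\infty/L$. By linearity,
\begin{equation}\label{lower}
\|TJ\|_\infty\,\cE(\ep)\ge\frac{c\sqrt L}\ep,\qquad\|TJ\|_\infty\,\cH(\ep)\ge\frac c{\sqrt\ep}.
\end{equation}
Since $\|TJ\|_\infty\le CL^{-1/2}$, the lower bounds follow.

\textbf{Step 3.} We prove the upper bounds. Consider a sequence of plane waves with $\ep\to0$. If $\Lambda$ is bounded, the bounds follow from \eqref{localV} and \eqref{supnorms}. So let $\Lambda\to\infty$. By Proposition \ref{prop_compact}, we may assume that $\omega^2L\to\mu>0$ and $J/\Lambda\to\curl K$, where $K$ is an eigenmode of some order $l\le\ell$.

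Since $\dv K=0$, we have $x\cdot K=\Phi_0*(y\cdot\curl\curl K)$. The expansion of $x\cdot K$ at infinity has a nonzero term of degree $l$. Hence there is a homogeneous harmonic polynomial $Y$ of degree $l$ with
\[
0\ne\langle y\cdot\curl\curl K,Y\rangle=\langle\curl K,W\rangle,\qquad W(y):=\nabla Y(y)\times y.
\]
The field $W$ is tangent to $\bS^2$, and its components are homogeneous harmonic polynomials of degree $l$. By the Funk--Hecke formula,
\[
\int_{\bS^2}W(d)\,\ee^{-\ii\omega d\cdot y}\,d\sigma(d)=\frac{4\pi(-\ii\omega)^l}{(2l+1)!!}\big(W(y)+O(\omega^2)\big)\quad\mbox{in }C^1(\overline{\bB_2}).
\]
Pairing this identity with $J$ gives
\begin{equation}\label{radiation}
\|TJ\|_{L^2(\bS^2)}\ge c\,\omega^l\Lambda\ge c\,\omega^\ell\Lambda.
\end{equation}

By Taylor's formula, $TJ$ differs from a polynomial in $d$ of degree at most $\ell+1$ by $O(\omega^{\ell+1}\Lambda)$. All norms on these polynomials are equivalent, so \eqref{radiation} implies $\|TJ\|_\infty\le C\|TJ\|_{L^2}$. The imaginary part of \eqref{EFIE} with $J'=J$ is the optical theorem. Since $p\cdot d=0$, it gives
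\[
\frac{\omega^3}{16\pi^2}\|TJ\|_{L^2}^2\le\omega\|TJ\|_\infty\le C\omega\|TJ\|_{L^2}.
\]
Thus $\|TJ\|_{L^2}\le C\omega^{-2}$, and \eqref{radiation} yields $\Lambda\le C\omega^{-\ell-2}\le CL^{(\ell+2)/2}$. By \eqref{localV}, $|V_e|\le CL^{(\ell+1)/2}$ and $\omega|V_e|\le CL^{\ell/2}$. We conclude by \eqref{supnorms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_examples}]
(i) Here $b=1$, and we let $K$ be a real generator of $\cK$. Its order does not depend on the choice of origin, so we use global coordinates in which the plane is $\Pi=\{x_3=0\}$. Let $S$ be the reflection in $\Pi$. By symmetry, each contact lies in $\Pi$, and so does the common normal line at it. Hence $S$ reverses the small loops around the contacts, and the field $SK(Sx)\in\cK$ has the currents of $-K$. By Lemma \ref{lem_K} it equals $-K$. In particular, $K$ is normal to $\Pi$.

The set $\Omega^0\cap\{x_3>0\}$ is the region above a graph, so $K=\nabla v$ there. The set $\Omega^0\cap\Pi$ has two components, the inside and the outside of the ring, and $v$ is constant on each. We normalize $v=0$ on the outside, so that $v\to0$ at infinity. Changing the sign of $K$ if necessary, we may assume that $v\ge0$ on the inside.

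We test $\Delta v=0$ with $\min(v,0)$ and use the Neumann condition on the bodies. The contacts contribute nothing, as in Lemma \ref{lem_K}, and we find that $v\ge0$. So the first nonzero spherical harmonic in the expansion of $v$ is odd in $x_3$ and nonnegative on the upper hemisphere. It is therefore not orthogonal to $x_3$, and it has degree one. Thus $\ell=1$.

(ii) Take a ball centred at the origin. Attach to it, near its equator, two very small balls which also touch each other. Add the images of this pair under the powers of the rotation $\mathcal R$ by $\pi/k$ about the $x_3$-axis, and shrink all radii by $\ep/2$. The graph $\cG$ consists of $2k$ triangles with one common vertex.

Let $\cX^-=\{J\in\cX:\mathcal R_*J=-J\}$. The alternating sum of the $2k$ triangles is a nonzero $I\in\ker\partial$, and $J_I\in\cX^-$. The min--max and fixed point argument of Proposition \ref{prop_standing}, carried out in $\cX^-$, gives $0<\omega\le CL^{-1/2}$ and $J\in\cX^-$ with $\|J\|=1$ and $q_\omega(J,\cdot)=0$ on $\cX^-$. The form $q_\omega$ is invariant under $\mathcal R_*$, so the other eigenspaces of $\mathcal R_*$ are $q_\omega$-orthogonal to $\cX^-$. Hence $J$ is a standing wave.

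On polynomial vector fields of degree at most $k-2$, the eigenvalues of $\mathcal R_*$ are $\ee^{\ii\pi j/k}$ with $|j|\le k-1$. None of these is $-1$, so $J$ annihilates all such fields. By Taylor's formula, $\|TJ\|_\infty\le C\omega^{k-1}$. Now \eqref{lower} gives $\cE(\ep)\ge cL^{k/2}/\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_exact}]
(i) Under the stated condition, Proposition \ref{prop_compact} excludes $\Lambda\to\infty$. So $\Lambda\le C_\eta$, and we apply \eqref{localV} and \eqref{supnorms}.

(ii) Let $J_k$ and $\omega_k$ be given by Proposition \ref{prop_standing}. Since $\mu_k$ is simple, Lemma \ref{lem_standing} allows us to choose the sign of $J_k$ so that
\[
\|J_k-\curl K_k\|\to0,\qquad\hat J_k(\xi)=\ii\xi\times m_k+o(\omega_k)\quad\mbox{for }|\xi|\le2\omega_k.
\]
Consider a sequence of plane waves with $\omega^2L\to\mu_k$. Let $z$ be the denominator of the second fraction in \eqref{BW}. Then $z\to0$ and, because $m_k\ne0$,
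\begin{equation}\label{z}
|\omega_k^2/\omega^2-1|+\omega^3\le C|z|.
\end{equation}
We take $J'=J_k$ in \eqref{EFIE}, subtract $q_{\omega_k}(J,J_k)=0$, and divide by $\omega^2$. By \eqref{qdiff} and \eqref{Jbounds},
\begin{equation}\label{tested}
\Big(\frac{\omega_k^2}{\omega^2}-1\Big)\big(s_0(J,J_k)+O(\Lambda/L)\big)-\frac{\ii\omega}{16\pi^2}(TJ,TJ_k)_{L^2(\bS^2)}=(d\times p)\cdot m_k+o(1).
\end{equation}
We have to show that
\begin{equation}\label{goal}
-\ii\omega c_eLV_e\,z=\big((d\times p)\cdot m_k\big)I_e(K_k)+o(1).
\end{equation}

Suppose first that $\Lambda$ is bounded. Then the left-hand side of \eqref{tested} tends to zero, and so $(d\times p)\cdot m_k\to0$. The left-hand side of \eqref{goal} tends to zero by \eqref{localV}, and \eqref{goal} holds.

Suppose next that $\Lambda\to\infty$. Proposition \ref{prop_compact} applies to $U/\Lambda$, and the limiting eigenmode is $\gamma K_k$ for some $\gamma\ne0$. Using $\int_{\bS^2}|d\times m_k|^2d\sigma=8\pi|m_k|^2/3$, we get
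\[
s_0(J,J_k)=\Lambda(\gamma+o(1)),\qquad(TJ,TJ_k)_{L^2(\bS^2)}=\Lambda\omega^2\Big(\frac{8\pi}3\gamma|m_k|^2+o(1)\Big).
\]
In view of \eqref{z}, equation \eqref{tested} becomes
\[
\Lambda z\,(\gamma+o(1))=(d\times p)\cdot m_k+o(1).
\]
Since $-\ii\omega c_eLV_e=\Lambda(\gamma I_e(K_k)+o(1))$, this proves \eqref{goal}. In both cases we also have $\Lambda\le C/|z|\le CL^{3/2}$.

(iii) Along a sequence with bounded $\Lambda$, both $\ep\|E\|_\infty/L$ and $\sqrt{\ep/L}\,\|H\|_\infty$ tend to zero. If $\Lambda\to\infty$, then $\omega^2L\to\mu_k$ for some $k$ along a subsequence, and (ii) applies. Since $|(d\times p)\cdot m_k|\le|m_k|$ and $|z|\ge\omega^3|m_k|^2/(6\pi)$, we obtain
\[
|V_e|\le\frac{6\pi|I_e(K_k)|+o(1)}{\omega^4c_eL|m_k|}=\Big(\frac{6\pi|I_e(K_k)|}{\mu_k^2\,c_e|m_k|}+o(1)\Big)L.
\]
By \eqref{BW}, equality holds when $\omega=\omega_k$ and $d\times p=m_k/|m_k|$. The error terms in \eqref{supnorms} are negligible, because $\Lambda\le CL^{3/2}$. Both limits follow.
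\end{proof}

\end{document}
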